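# Hyperbolic Cherednik–Macdonald identities at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokman evaluated a hyperbolic analogue of the Cherednik–Macdonald constant term for every root system. We show that his formula is the level zero case of an identity valid at every level $N\ge0$. The integral becomes a determinant of integrals indexed by the dominant affine weights of level $N$. Its value is a product of hyperbolic gamma functions, read off from the Poincaré series of the stabilizers of these weights. We also obtain a hyperbolic Macdonald–Mehta integral, an extension of Cherednik's $q$-Macdonald–Mehta identity to all levels, and a $t$-analogue of the Kac–Peterson determinant of string functions.

## 1. Known results and what is new

**Hyperbolic integrals.** Stokman [St, Theorem 2.1] extended Cherednik's constant term identity [C1] to a regime that includes $|q|=1$. To my knowledge, this is still the only evaluation of a hyperbolic integral that covers all root systems. More is known in classical types. There are $BC_n$ integrals with more parameters [DS, Ra], and degenerations of these with Gaussian factors [vdB]. The level one Gaussian integral appears for classical groups in the "duality appetizers" [JY, KKP, AAS, BL].

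**The case $|q|<1$.** For general root systems, product formulas are known at levels $0$ and $1$ [C1, C2, V1]. Cherednik and Ma [CM] identified the relevant spaces of coinvariants at higher levels. Viswanath [V2] found products for $A_1$ at levels $2$ and $4$. Determinants of $q$-hypergeometric integrals have been evaluated in types $A$ and $BC$ [TV, AI, IN]. Kac and Peterson [KP, Proposition 4.18] computed the determinant of the ordinary string functions.

**New results.** Theorem 1 extends Stokman's theorem from level $0$ to every level. It covers every reduced irreducible root system, both of his cases, unequal parameters, and $|q|=1$. Theorem 2 is its counterpart for $|q|<1$. In classical types, Theorem 2 overlaps with degenerations of the determinants cited above. Proposition 5 strengthens the level zero identity itself.

The case $N=0$ of Theorem 1 is quoted from [St]. The proof for $N\geq1$ does not use it.

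**Method.** We derive difference equations in the parameters, as in [TV, AI]. We determine their coefficients from their zeros, in the spirit of [O, E]. The classical Macdonald–Mehta integral detects only some of these zeros. The new step is that the existence of the hyperbolic integral at $|q|=1$ forces a modular symmetry of the multiplicities. This determines the remaining zeros.

## 2. Statements

Write $e(z)=\exp(2\pi iz)$ and $\mathbb N=\{0,1,2,\dots\}$. Square roots are principal.

### Root data

Let $\Sigma$ be a reduced irreducible root system spanning an $n$-dimensional Euclidean space $V$. Let $W$ be its Weyl group and $\alpha_1,\dots,\alpha_n$ its simple roots. As in [St], there are two cases, which coincide when $\Sigma$ is simply laced.

* **(i)** $u_\alpha=1$. We scale the long roots to have squared length $2$.
* **(ii)** $u_\alpha=2/|\alpha|^2$, where the short roots have squared length $2$.

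Put $\alpha'=u_\alpha\alpha$ and $\ell=\max 1/u_\alpha\in\{1,2,3\}$. Let $\Sigma_1=\Sigma$ and $\Sigma_2=\{\alpha':\alpha\in\Sigma\}$, with weight lattices $P_1,P_2$. The dual lattices $M_1=P_2^*$ and $M_2=P_1^*$ satisfy $M_j\subset P_j$, with a common index $\iota$.

Let $\theta_1$ be the highest root of $\Sigma_2$, and $\theta_2$ that of $\Sigma_1$. Fix $N\in\mathbb N$ and put
$$\Lambda_j=\{\lambda\in P_j\text{ dominant}:\langle\lambda,\theta_j\rangle\le N\}.$$

The affine Weyl group $W\ltimes M_j$ has Coxeter generators $s_0,\dots,s_n$. For $\lambda\in\Lambda_j$, let $W_\lambda$ be its stabilizer in $W$. Let $\widehat W_\lambda$ be generated by $W_\lambda$, together with $s_0$ if $\langle\lambda,\theta_j\rangle=N$.

For $N=0$, we have $\Lambda_j=\{0\}$ and $\widehat W_0$ is the whole affine Weyl group.

For $N\ge1$, the set $\Lambda_j$ represents the orbits of $W\ltimes NM_j$ on $P_j$, with finite stabilizers $\widehat W_\lambda$. The groups $P_1/NM_1$ and $P_2/NM_2$ are dual to each other. Their Fourier transform, restricted to $W$-invariant functions, has the unitary matrix
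$$S_{\lambda\mu}=\bigl(N^n\iota\,|\widehat W_\lambda||\widehat W_\mu|\bigr)^{-1/2}\sum_{w\in W}e(\langle w\lambda,\mu\rangle/N)\qquad(\lambda\in\Lambda_1,\ \mu\in\Lambda_2).$$
In particular, $|\Lambda_1|=|\Lambda_2|=:r$.

### The integrals

Let $O$ be the set of $W$-orbits in $\Sigma$. Let $k\in\mathbb C^O$ be a multiplicity function, and let $\mathbf e_o$ be the standard basis of $\mathbb C^O$. Our $k$ is the negative of Stokman's. Assume
$$\operatorname{Re}\omega_1>0,\quad\operatorname{Re}\omega_2>0,\quad\operatorname{Im}(\omega_1\omega_2)<0,\quad\operatorname{Re}k_\alpha>0.\tag{1}$$

With $G$ the hyperbolic gamma function of [Ru, St], set
$$\varphi_u(z)=\exp\Bigl(\frac{\pi iz(z-\omega_1-u\omega_2)}{2u\omega_1\omega_2}\Bigr)\,G\bigl(\omega_1,u\omega_2;\,iz-\tfrac i2(\omega_1+u\omega_2)\bigr),$$
$$\psi_u(z)=\varphi_u(z+\omega_1+u\omega_2),\qquad I_k(x)=\prod_{\alpha\in\Sigma}\frac{\varphi_{u_\alpha}(k_\alpha+\langle\alpha',x\rangle)}{\varphi_{u_\alpha}(\langle\alpha',x\rangle)}.$$
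Up to a factor independent of $v$, the function $I_k(iv)$ is Stokman's integrand. Put
$$X_1^\lambda=e(\langle\lambda,x\rangle/\omega_2),\qquad q_1=e(\omega_1/\omega_2),\qquad t_{1,\alpha}=e(k_\alpha/u_\alpha\omega_2),$$
$$X_2^\mu=e(\langle\mu,x\rangle/\omega_1),\qquad q_2=e(\omega_2/\ell\omega_1),\qquad t_{2,\alpha}=e(k_\alpha/\omega_1).$$

For $f\in\mathbb C[P_1]^W$ and $g\in\mathbb C[P_2]^W$, define
$$Z_N(f,g)=\frac1{|W|\sqrt\iota}\int_V f(X_1)\,g(X_2)\,I_k(x)\,e^{\pi iN|v|^2/\omega_1\omega_2}\,dv,\qquad x=iv,$$
where $dv$ is Euclidean measure. Let $m_\lambda=\sum_{\beta\in W\lambda}X^\beta$.

### The main theorem

Let $W_\lambda(t)$ and $\widehat W_\lambda(t)$ denote Poincaré series, in which a generator with linear part $s_\alpha$ has weight $t_\alpha$. Put
$$U_j=\prod_{\lambda\in\Lambda_j}\widehat W_\lambda(t_j).$$
Call a pair $(A,u)$ *admissible* if $A\in\mathbb N^O\setminus\{0\}$, $u\in\{1,1/\ell\}$, and $A_ou_o\in u\mathbb Z$ for all $o\in O$.

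**Theorem 1.** *Let $N\ge0$. There is a unique finitely supported integer-valued function $\nu$ on admissible pairs such that, identically in $k$,*
$$U_1=\prod_{(A,u)}\bigl(1-e(A\cdot k/u\omega_2)\bigr)^{\nu(A,u)},\qquad U_2=\prod_{(A,u)}\bigl(1-e(A\cdot k/\omega_1)\bigr)^{\nu(A,u)}.\tag{2}$$
*Assume (1). If $N=0$, assume also $\operatorname{Re}(k_\alpha/\omega_1\omega_2)<0$. Then*
$$\boxed{\ \det\bigl(Z_N(m_\lambda,m_\mu)\bigr)_{\lambda\in\Lambda_1,\,\mu\in\Lambda_2}=C_N\,(\omega_1\omega_2)^{nr/2}\,\frac{\prod_{(A,u)}\psi_u(A\cdot k)^{\nu(A,u)}}{\prod_{\lambda\in\Lambda_1}W_\lambda(t_1)\prod_{\mu\in\Lambda_2}W_\mu(t_2)}\ }$$
*where $C_0=1$ and, for $N\ge1$,*
$$C_N=\det S\cdot e\Bigl(\frac{nr}8+\frac{\omega_1}{2N\omega_2}\sum_{\lambda\in\Lambda_1}|\lambda|^2+\frac{\omega_2}{2N\omega_1}\sum_{\mu\in\Lambda_2}|\mu|^2\Bigr).$$

The exponents are explicit. Macdonald's formulas (7) below give unique factorizations
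$$U_1=\prod_A(1-e(A\cdot k/\omega_2))^{p_1(A)},\qquad U_2=\prod_A(1-e(A\cdot k/\omega_1))^{p_2(A)}.$$
If $\ell=1$, then $\nu(A,1)=p_1(A)=p_2(A)$. If $\ell>1$, then (2) says
$$\nu(A,1)+\nu(A/\ell,1/\ell)=p_1(A),\qquad\nu(A,1)+\nu(A,1/\ell)=p_2(A),\tag{3}$$
where terms with a nonintegral first argument are zero. The only solution has
$$\nu(A,1/\ell)=\sum_{j\ge0}(p_2-p_1)(A/\ell^j).\tag{4}$$

**Example.** Take case (i), equal parameters and $N\ge1$. Let $d_1(\lambda),\dots,d_n(\lambda)$ be the degrees of the reflection group $\widehat W_\lambda$ on $V$, including those equal to $1$. The numerator in Theorem 1 is
$$\prod_{\lambda\in\Lambda_1}\prod_{j=1}^n\frac{\psi_1(d_j(\lambda)k)}{\psi_1(k)}.$$
For $E_8$ at level $2$, the determinant is $3\times3$, and the degrees are those of $E_8$, $D_8$ and $E_7\times A_1$.

### Further results

For $|q|<1$, $|t_\alpha|<1$ and $N\ge1$, put $q_\alpha=q^{1/u_\alpha}$ and
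$$\Delta=\prod_{\alpha>0}\frac{(X^\alpha;q_\alpha)_\infty(q_\alpha X^{-\alpha};q_\alpha)_\infty}{(t_\alpha X^\alpha;q_\alpha)_\infty(q_\alpha t_\alpha X^{-\alpha};q_\alpha)_\infty},\qquad\Theta_\lambda=\sum_{\beta\in W\lambda+NM_1}q^{(|\beta|^2-|\lambda|^2)/2N}X^{-\beta}.$$
Let $\operatorname{CT}$ be the constant term on the compact torus, and put
$$\Phi(q,t)=\det\bigl(\operatorname{CT}(X^\lambda\Theta_{\lambda'}\Delta)\bigr)_{\lambda,\lambda'\in\Lambda_1}.$$

**Theorem 2.** *For every $N\ge1$,*
$$\Phi(q,t)=\prod_{(A,u)}\left(\frac{(q^{1/u};q^{1/u})_\infty}{\bigl(q^{1/u}\prod_ot_o^{A_ou_o/u};\,q^{1/u}\bigr)_\infty}\right)^{\nu(A,u)}.$$

Put $\rho_k=\frac12\sum_{\alpha>0}k_\alpha\alpha$ and $h_\alpha=\langle\rho_k,\alpha^\vee\rangle$.

**Corollary 3 (hyperbolic Macdonald–Mehta integral).** *In case (ii), under (1),*
$$\int_VI_k(iv)\,e^{\pi i|v|^2/\omega_1\omega_2}\,dv=|W|\,(i\omega_1\omega_2)^{n/2}\prod_{\alpha>0}\frac{\varphi_{u_\alpha}(h_\alpha+k_\alpha)}{\varphi_{u_\alpha}(h_\alpha)}.$$

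In case (i), let $\hat\lambda$ be the level $N$ weight of the untwisted affine Lie algebra with finite part $\lambda\in\Lambda_1$ and no $\delta$-component. Let $\mathfrak m^{\hat\lambda}_\gamma(t)$ be Lusztig's $t$-analogue of the multiplicity of $\gamma$ in $L(\hat\lambda)$. The $t$-string functions are
$$K_{\lambda\lambda'}(q,t)=\sum_{j\geq0}\mathfrak m^{\hat\lambda}_{\hat\lambda'-j\delta}(t)\,q^j.$$

**Corollary 4.** *For every $N\ge1$,*
$$\det K(q,t)=\prod_{\lambda\in\Lambda_1}\prod_{j=1}^n\frac1{(qt^{d_j(\lambda)};q)_\infty}.$$

Finally, let $\langle f\rangle_1=\operatorname{CT}(f\Delta)/\operatorname{CT}(\Delta)$, which is a rational function of $(q_1,t_1)$. Define $\langle g\rangle_2$ in the same way, using the symmetry (8) below.

**Proposition 5.** *Assume (1), with generic parameters and with $\operatorname{Re}(k_\alpha/\omega_1\omega_2)$ sufficiently negative in terms of $f,g,\omega_1,\omega_2$. Then*
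$$Z_0(f,g)=Z_0(1,1)\,\langle f\rangle_1\langle g\rangle_2.$$

Thus Macdonald's orthogonality and norm formulas hold for Stokman's weight in this range, in both bases at once.

## 3. Quoted facts, and the case $N=0$

**The hyperbolic gamma function.** The following facts are recalled in [St, §2]. We have
$$\varphi_u(z+\omega_1)=(1-e(z/u\omega_2))\varphi_u(z),\qquad\varphi_u(z+u\omega_2)=(1-e(z/\omega_1))\varphi_u(z).\tag{5}$$
The poles of $\varphi_u$ lie in $-\mathbb N\omega_1-\mathbb Nu\omega_2$, and $\varphi_u(z)\sim\sqrt{u\omega_1\omega_2}/(2\pi z)$ at $0$. Hence
$$\psi_u(z)=(1-e(z/\omega_1))(1-e(z/u\omega_2))\varphi_u(z)\sim-\frac{2\pi z}{\sqrt{u\omega_1\omega_2}}\quad(z\to0).\tag{6}$$

The contribution of $\pm\alpha$ to $I_k$ is $\sin(\pi z/\omega_1)\sin(\pi z/u_\alpha\omega_2)$ times a function of $z=\langle\alpha',x\rangle$ that is holomorphic for $|\operatorname{Re}z|<\operatorname{Re}k_\alpha$. This function grows at most exponentially as $|\operatorname{Im}z|\to\infty$, locally uniformly in $\operatorname{Re}z$, $k$ and $\omega_j$. So for $N\ge1$ the integrals $Z_N$ converge absolutely and are holomorphic on the connected domain (1).

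**Poincaré series** [M1]. With $t_\alpha=e(k_\alpha)$ and $Q^\vee$ the coroot lattice,
$$W(t)=\prod_{\alpha>0}\frac{1-e(h_\alpha+k_\alpha)}{1-e(h_\alpha)},\qquad(W\ltimes Q^\vee)(t)=W(t)\,{\prod_{\alpha>0}}'\,\frac{1-e(h_\alpha-k_\alpha)}{1-e(h_\alpha)}.\tag{7}$$
The prime omits the factors with argument $h_\alpha-k_\alpha$ for simple $\alpha$.

**The Macdonald–Mehta integral** [O]. For $k_\alpha\ge0$,
$$\int_Ve^{-|z|^2}\prod_{\alpha>0}|\langle\alpha,z\rangle|^{2k_\alpha}dz=\pi^{n/2}\prod_{\alpha>0}\Bigl(\frac{|\alpha|^2}4\Bigr)^{k_\alpha}\frac{\Gamma(1+h_\alpha+k_\alpha)}{\Gamma(1+h_\alpha)}.$$
This formula and the first formula in (7) also hold for root systems that are reducible or do not span $V$.

**Symmetry.** The function $G$ is homogeneous of degree zero and symmetric in its periods. Therefore the substitution
$$(\Sigma,\omega_1,\omega_2,k_\alpha)\longmapsto\Bigl(\sqrt\ell\,\Sigma_2,\ \frac{\omega_2}{\sqrt\ell},\ \sqrt\ell\,\omega_1,\ \frac{k_\alpha}{\sqrt\ell\,u_\alpha}\Bigr)\tag{8}$$
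preserves $I_k$ and the Gaussian. It exchanges $(\Lambda_1,X_1,q_1,t_1)$ with $(\Lambda_2,X_2,q_2,t_2)$, after rescaling the weights. It also exchanges the shifts $k\mapsto k+\omega_1\mathbf e_o$ and $k\mapsto k+u_o\omega_2\mathbf e_o$. So each statement about the first side has a counterpart for the second.

**Level zero.** In our notation, [St, Theorem 2.1] reads
$$Z_0(1,1)=(\omega_1\omega_2)^{n/2}\,{\prod_{\alpha>0}}'\,\frac{\varphi_{u_\alpha}(h_\alpha+k_\alpha)\,\psi_{u_\alpha}(h_\alpha-k_\alpha)}{\varphi_{u_\alpha}(h_\alpha)\,\psi_{u_\alpha}(h_\alpha)}.$$
To translate, use $G(z)G(-z)=1$ and $\sqrt\iota=\operatorname{covol}(Q^\vee)\prod_ju_{\alpha_j}^{-1/2}$. Passing from $G$ to $\varphi$ multiplies both sides by
$$\prod_{\alpha>0}\exp\bigl(\pi ik_\alpha(k_\alpha-\omega_1-u_\alpha\omega_2)/u_\alpha\omega_1\omega_2\bigr).$$

Apply (7) to $\Sigma_1$ and $\Sigma_2$. This gives (2), where each $\alpha>0$ contributes the forms $h_\alpha+k_\alpha$, $h_\alpha-k_\alpha$, $h_\alpha$ with exponents $1,1,-2$ and with $u=u_\alpha$. Zero forms are omitted. These pairs are admissible because $(\alpha')^\vee$ is an integral combination of the $(\alpha_i')^\vee$. By (6), Stokman's formula is exactly Theorem 1 for $N=0$.

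In Sections 4–8 we assume $N\ge1$.

## 4. Difference equations in $k$

Write $X,q,t,\theta$ for $X_1,q_1,t_1,\theta_1$. The root $\theta$ lies in $\Sigma_1\cap\Sigma_2$ and has squared length $2$. Its orbit spans $M_1$.

Put $c=\prod_{\alpha>0}(1-t_\alpha X^{-\alpha})/(1-X^{-\alpha})$. The Hall–Littlewood polynomial
$$H_\lambda=\sum_{w\in W}w(X^\lambda c)$$
equals $W_\lambda(t)m_\lambda$ plus lower orbit sums. Define $H_\mu$ for $\mu\in\Lambda_2$ in the same way. Each $\Lambda_j$ is a lower set in the dominance order, so
$$D(k):=\det\bigl(Z_N(H_\lambda,H_\mu)\bigr)=\det\bigl(Z_N(m_\lambda,m_\mu)\bigr)\prod_\lambda W_\lambda(t_1)\prod_\mu W_\mu(t_2).\tag{9}$$

**Lemma 6.** *As all $k_o=\varepsilon\downarrow0$,*
$$D(k)\to C_N(\omega_1\omega_2)^{nr/2}\sqrt{U_1(1)U_2(1)}\ne0,$$
*where $U_j(1)=\prod_{\lambda\in\Lambda_j}|\widehat W_\lambda|$.*

*Proof.* For small $z=\langle\alpha',x\rangle\in i\mathbb R$, the contribution of $\pm\alpha$ to $I_k$ is $|z|^2/(\varepsilon^2+|z|^2)$ times a bounded function. So dominated convergence applies, with $I_k\to1$ almost everywhere and $H_\lambda\to\sum_wX^{w\lambda}$. Also
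$$\int_VX_1^\lambda X_2^\mu e^{\pi iN|v|^2/\omega_1\omega_2}dv=\Bigl(\frac{i\omega_1\omega_2}N\Bigr)^{n/2}e\Bigl(\frac{\omega_1|\lambda|^2}{2N\omega_2}+\frac{\langle\lambda,\mu\rangle}N+\frac{\omega_2|\mu|^2}{2N\omega_1}\Bigr).$$
Sum over $W\times W$ and take the determinant. ∎

Let $T_o$ multiply $t_o$ by $q^{1/u_o}$. This is the effect of $k\mapsto k+\omega_1\mathbf e_o$.

**Lemma 7.** *There are polynomials $R_{j,o}\in\mathbb Z[q,t]$, with $R_{j,o}(0,t)=R_{j,o}(q,0)=1$, such that*
$$D(k+\omega_1\mathbf e_o)=R_{1,o}(q_1,t_1)D(k),\qquad D(k+u_o\omega_2\mathbf e_o)=R_{2,o}(q_2,t_2)D(k),\tag{10}$$
$$\Phi(q,T_ot)=R_{1,o}(q,t)\Phi(q,t).\tag{11}$$

*Proof.* By (8) it suffices to treat $j=1$. Consider two kinds of functional $L(f)=\int fF$ on Laurent polynomials in $X$.

* (a) $F=\Theta_{\lambda'}\Delta$, integrated over the compact torus, with $t$ small.
* (b) $F=c\,I_k\,H_\mu(X_2)\,e(-N\langle x,x\rangle/2\omega_1\omega_2)$, integrated over $iV$, with $\operatorname{Re}k$ large.

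In both cases the cycle can be translated by $\omega_1\theta$ without changing the integral. In (b), the sine factors of $I_k$ cancel the poles of $c$. Also in (b), $L(X^\lambda)$ is a fixed multiple of $Z_N(H_\lambda,H_\mu)$, by symmetrization.

Put $s_0x=s_\theta x+\omega_1\theta$. Put $Y_0=qX^{-\theta}$ and $\tau_0=t_\theta$, and for $i\ge1$ put $Y_i=X^{\alpha_i}$ and $\tau_i=t_{\alpha_i}$. We claim that
$$F_i:=\frac{1-\tau_iY_i}{1-Y_i}F\quad\text{satisfies}\quad s_iF_i=Y_i^{-N\delta_{i0}}F_i.\tag{12}$$

Indeed, $\Delta$ is a product over the positive affine roots, and $s_i$ permutes all of them except the $i$-th simple root. The functions $I_k$ and $\Delta/c$ are $W$-invariant. By (5), they acquire the same rational multiplier under $x\mapsto x+\omega_1\theta$. The function $H_\mu(X_2)$ is invariant under every $s_i$. Finally, $\Theta_{\lambda'}$ and the Gaussian are $W$-invariant, and $s_0$ multiplies both by $Y_0^{-N}$. This proves (12).

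Let $\lambda\in P_1\setminus\Lambda_1$. Choose $i$ for which $m>0$, where $m=-\langle\lambda,\alpha_i^\vee\rangle$ if $i\ge1$ and $m=\langle\lambda,\theta\rangle-N$ if $i=0$. The function
$$X^\lambda F_i-s_i(X^\lambda F_i)=X^\lambda(1-Y_i^m)F_i$$
is odd under $s_i$, and it is $F$ times a Laurent polynomial. Its integral therefore vanishes:
$$L\bigl(X^\lambda(1-\tau_iY_i)(1+Y_i+\dots+Y_i^{m-1})\bigr)=0.$$
This is the affine form of Hall–Littlewood straightening; compare [CM].

The other exponents in this relation lie on the segment from $\lambda$ to its mirror image in a wall. That wall separates $\lambda$ from the alcove $\{y\text{ dominant}:\langle y,\theta\rangle\le N\}$. So these exponents are strictly closer than $\lambda$ to a fixed interior point of the alcove. By induction, every $L(X^\lambda)$ is a $\mathbb Z[q,t]$-linear combination of those with $\lambda\in\Lambda_1$. The coefficients do not depend on $L$.

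In both (a) and (b), the shift $T_o$ multiplies $F$ by
$$\prod_{\alpha\in o,\ \alpha>0}(1-t_\alpha X^\alpha)(1-q_\alpha t_\alpha X^{-\alpha}).$$
Hence it multiplies the column $(L(X^\lambda))_{\lambda\in\Lambda_1}$ by a matrix $B_o$ over $\mathbb Z[q,t]$ that does not depend on $L$. Take $R_{1,o}=\det B_o$. Analyticity removes the restrictions on $t$ and $k$.

It remains to check the normalization. The exponents of $q$ in $\Theta_{\lambda'}$ are nonnegative integers, and they vanish only for $\beta\in W\lambda'$. So at $q=0$ the entries of $\Phi$ are
$$\operatorname{CT}\Bigl(X^\lambda m_{\lambda'}(X^{-1})\prod_{\alpha>0}\frac{1-X^\alpha}{1-t_\alpha X^\alpha}\Bigr).$$
This matrix is unitriangular in the dominance order, so $\Phi(0,t)=1$. Setting $q=0$ or $t=0$ in (11) gives the normalization. ∎

By (10), $D$ extends meromorphically to all $k\in\mathbb C^O$.

Let $T=\prod_oT_o$. Composing the relations (11) gives $\Phi(q,Tt)=R(q,t)\Phi(q,t)$, where the polynomial $R$ is divisible by each $R_{1,o}$. Iterating,
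$$\Phi(q,t)=\Phi(q,0)\Psi_1(q,t),\qquad\Psi_1=\prod_{j\ge0}R(q,T^jt)^{-1}.\tag{13}$$
Thus $1/\Psi_1$ is entire in $t$ for $|q|<1$. Define $\Psi_2$ by symmetry.

## 5. Cyclotomic factorization

Let $\chi_m$ be the $m$-th cyclotomic polynomial, normalized by $\chi_m(0)=1$. Call $\chi_m(t^Aq^b)$ *elementary* if $A\in\mathbb N^O\setminus\{0\}$, $b\ge1$, and the integer vector $(A,b)$ is primitive. These polynomials are irreducible over $\mathbb Q$.

**Lemma 8.** *Each $R_{j,o}$ is a product of elementary polynomials.*

*Proof.* Take $j=1$. We first locate the poles of $\Phi$.

Let $f=\sum f_\beta X^\beta$ be holomorphic on the whole complex torus. For $m\in\mathbb N^\Sigma$, put $\bar m=\sum m_\alpha\alpha$. Then
$$J(y):=\operatorname{CT}\frac f{\prod_{\alpha\in\Sigma}(1-y_\alpha X^\alpha)}=\sum_mf_{-\bar m}\,y^m.$$
Choose nonzero $b_1,\dots,b_s\in\mathbb N^\Sigma$ with $\bar b_i=0$, representing every possible support of such a vector. The coefficient of $y^m$ in $J(y)\prod_i(1-y^{b_i})$ is $f_{-\bar m}$ times
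$$\sum_{E\subset\{1,\dots,s\}}(-1)^{|E|}\,\mathbf 1\Bigl[m\ge\sum_{i\in E}b_i\Bigr].$$

Let $B$ be the largest coordinate of $\sum b_i$. If the set $\{\alpha:m_\alpha\ge B\}$ contains the support of some $b_i$, the terms cancel in pairs on adding or removing $i$. Otherwise its convex hull misses $0$, so some linear functional is at least $1$ on it. There are finitely many such sets. Hence nonzero coefficients satisfy $\sum m_\alpha\le C(1+|\bar m|)$. Since $f_\beta$ decays faster than any exponential, $J(y)\prod_i(1-y^{b_i})$ is entire.

Now fix a small $q\ne0$, so that $\Phi(q,0)\ne0$. Expand each denominator of $\Delta$, in its base $q_\alpha$, by
$$\frac1{(z;q)_\infty}=\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2}}{(q;q)_j(q;q)_\infty}\cdot\frac1{1-q^jz}.$$
Each entry of $\Phi$ becomes a linear combination of values $J((t_\alpha q_\alpha^{j_\alpha})_\alpha)$ with $j_\alpha\ge0$. The coefficients are absolutely summable, and $f$ does not depend on $t$.

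Write $t^{A_i}=\prod_\alpha t_\alpha^{b_{i,\alpha}}$. After multiplication by $\Omega(t)=\prod_i(t^{A_i};q)_\infty$, these values are entire in $t$ and locally uniformly bounded. Hence $\Omega^r\Phi$ is entire. By (13), every zero of $R_{1,o}(q,\cdot)$ is a zero of $\Omega$.

Since $R_{1,o}(q,0)=1$, each irreducible factor of $R_{1,o}$ over $\mathbb C$ involves $t$. So a nonempty open part of its zero set lies over small $q$. That part is covered by countably many hypersurfaces $t^Aq^b=1$ with $A\ne0$ and $b\ge0$. By Baire's theorem, the factor divides some $1-t^Aq^b$. The case $b=0$ is excluded by $R_{1,o}(0,t)=1$. As $R_{1,o}$ has rational coefficients, the lemma follows. ∎

## 6. The limit $q\to1$

Put $\mathcal M(\kappa)=\prod_A\Gamma(1+A\cdot\kappa)^{p_2(A)}$.

**Lemma 9.** *Up to a nonzero constant factor,*
$$\frac{\mathcal M(\kappa+\mathbf e_o)}{\mathcal M(\kappa)}=\prod\Bigl(b+\sum_{o'}A_{o'}\kappa_{o'}/u_{o'}\Bigr).$$
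*The product runs over the elementary factors $\chi_m(t^Aq^b)$ of $R_{1,o}$ with $m=1$, counted with multiplicity.*

*Proof.* Take $\kappa\in\mathbb N^O$, $q=e^{-2\pi\varepsilon}$ and $t_\alpha=q_\alpha^{\kappa_\alpha}$. Write $X^\lambda=e(\langle\lambda,y\rangle)$ with $y\in V/M_2$. Then
$$\Delta=\prod_{\alpha>0}(X^\alpha;q_\alpha)_{\kappa_\alpha}(q_\alpha X^{-\alpha};q_\alpha)_{\kappa_\alpha}$$
is a Laurent polynomial, so the proof of Lemma 7 applies directly.

By Poisson summation, the $\Theta_{\lambda'}$ are linear combinations of the functions
$$g_\mu(y)=\sum_{\mu'\in W\mu+NM_2}\exp\bigl(-\pi N|y-\mu'/N|^2/\varepsilon\bigr),\qquad\mu\in\Lambda_2.$$
The transition matrix is $\bar S$ up to invertible diagonal factors, and it does not depend on $\kappa$. So (11) also holds for $\det(\operatorname{CT}(X^\lambda g_\mu\Delta))$.

Let $\Sigma_\mu=\{\alpha\in\Sigma:\langle\alpha,\mu\rangle\in N\mathbb Z\}$. Its Weyl group is the linear part of $\widehat W_\mu$. Unfold the integral, and substitute $y=\mu'/N+\sqrt\varepsilon z$ in the term of $\mu'$.

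A positive root in $\Sigma_{\mu'}$ contributes $(4\pi^2\varepsilon\langle\alpha,z\rangle^2)^{\kappa_\alpha}$ to leading order. Any other positive root contributes $|1-e(\langle\alpha,\mu'\rangle/N)|^{2\kappa_\alpha}$. Dominated convergence and the Macdonald–Mehta integral give
$$\operatorname{CT}(X^\lambda g_\mu\Delta)=\varepsilon^{\,n/2+\sum_{\alpha\in\Sigma_\mu^+}\kappa_\alpha}\;b_\mu^\kappa\,\mathcal M_\mu(\kappa)\,\bigl(S'_{\lambda\mu}+o(1)\bigr).$$
Here $b_\mu\in\mathbb R_{>0}^O$, and $\mathcal M_\mu$ is the gamma product in that integral for $\Sigma_\mu$. The matrix $S'$ equals $S$ up to constant positive diagonal factors, so it is invertible.

By (7), $\prod_\mu\mathcal M_\mu=\mathcal M$. Hence
$$R_{1,o}(q,t)\sim C\varepsilon^p\,\mathcal M(\kappa+\mathbf e_o)/\mathcal M(\kappa),$$
with $C\ne0$ and $p$ independent of $\kappa$.

On the other hand, an elementary factor with $m>1$ tends to $\chi_m(1)\ne0$. One with $m=1$ is asymptotic to $2\pi\varepsilon(b+\sum A_{o'}\kappa_{o'}/u_{o'})$. This proves the identity on $\mathbb N^O$. Both sides are rational in $\kappa$, so it holds identically. ∎

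## 7. Modular invariance of the pole orders

Fix a primitive vector $a\in\mathbb N^O$. For $\xi,\eta\in\mathbb Q$, consider the hyperplane
$$\mathcal H(\xi,\eta):\quad a\cdot k+\xi\omega_1+\eta\omega_2=0.$$
As functions of $(k,\omega_1,\omega_2)$, $\Psi_1(q_1,t_1)$ is meromorphic for $\operatorname{Im}(\omega_1/\omega_2)>0$, and $\Psi_2(q_2,t_2)$ for $\operatorname{Im}(\omega_1/\omega_2)<0$. Let $\sigma_j(\xi,\eta)$ be the pole order of $\Psi_j$ along $\mathcal H(\xi,\eta)$.

An elementary polynomial in $(q_1,t_1)$ has simple zeros along such hyperplanes, for a single $a$ and a single $\xi>0$. Distinct elementary polynomials share no hyperplane. In particular, $\sigma_1=0$ for $\xi\le0$. Likewise, $\sigma_2=0$ for $\eta\le0$.

By (11) and its counterpart,
$$\begin{aligned}\sigma_1(\xi,\eta)-\sigma_1(\xi-a_o,\eta)&=\operatorname{ord}_{\mathcal H(\xi,\eta)}R_{1,o},\\ \sigma_2(\xi,\eta)-\sigma_2(\xi,\eta-a_ou_o)&=\operatorname{ord}_{\mathcal H(\xi,\eta)}R_{2,o}.\end{aligned}\tag{14}$$
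Moreover, $\sigma_1$ has the periods $(0,a_ou_o)$, and $\sigma_2$ has the periods $(a_o,0)$. Together these vectors generate a lattice $\mathcal L\supset\mathbb Z^2$.

The right sides of (14) are nonnegative. They vanish for large $\xi$ and large $\eta$ respectively. Since $a$ is primitive, the limits over integers $j\to+\infty$
$$\bar\sigma_1(\xi,\eta)=\lim\sigma_1(\xi+j,\eta),\qquad\bar\sigma_2(\xi,\eta)=\lim\sigma_2(\xi,\eta+j)$$
exist and are $\mathcal L$-periodic. Furthermore,
$$\sigma_1\le\bar\sigma_1,\quad\text{with equality for all sufficiently large }\xi,\tag{15}$$
and similarly for $\sigma_2$.

**Lemma 10.** *We have $\bar\sigma_1=\bar\sigma_2$.*

*Proof.* Fix periods satisfying (1) with $\omega_1/\omega_2$ positive and irrational. The $\mathcal H(\xi,\eta)$ are then distinct hyperplanes in $\mathbb C^O$, and the orders of the $R_{j,o}$ along them are unchanged. By Lemma 6, $D\not\equiv0$. By (10) and (14), the function
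$$\operatorname{ord}_{\mathcal H(\xi,\eta)}D+\sigma_1(\xi,\eta)+\sigma_2(\xi,\eta)$$
is constant on each coset of $\mathcal L$.

In a given coset, let $\xi\to+\infty$ and $\eta\to-\infty$ with $\xi\omega_1+\eta\omega_2$ bounded. These hyperplanes all meet a fixed compact set. The divisor of $D$ is locally finite, so $D$ has order zero along all but finitely many of them. The constant is therefore $\bar\sigma_1$. Letting $\xi\to-\infty$ and $\eta\to+\infty$ instead shows that it is $\bar\sigma_2$. ∎

Write $\sigma$ for the common function. The substitution $\omega_1\mapsto\omega_1+\omega_2$ fixes $(q_1,t_1)$. The substitution $\omega_2\mapsto\omega_2+\ell\omega_1$ fixes $(q_2,t_2)$. Hence $\sigma$ is invariant under both
$$(\xi,\eta)\mapsto(\xi,\eta\pm\xi)\qquad\text{and}\qquad(\xi,\eta)\mapsto(\xi\pm\ell\eta,\eta).\tag{16}$$

**Lemma 11.** *The function $\nu$ of Theorem 1 exists, and*
$$\sigma(\xi,\eta)=\sum_{d\ge1}\sum_u\nu(da,u)\,\mathbf 1\bigl[d\xi\in\mathbb Z,\ d\eta\in u\mathbb Z\bigr].\tag{17}$$

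*Proof.* Only elementary factors with $m=1$ vanish on $\mathcal H(\xi,0)$. By Lemma 9 and (14), $\sigma_1(\xi,0)$ satisfies the same recursion as the pole order of $\mathcal M$ along $a\cdot\kappa+\xi=0$. Both vanish for $\xi\le0$, so they agree. Together with the symmetric statement, this gives
$$\sigma(\xi,0)=\sum_{d:\ d\xi\in\mathbb Z}p_2(da),\qquad\sigma(0,\eta)=\sum_{d:\ d\eta\in\mathbb Z}p_1(da).\tag{18}$$

The existence of $\nu$ is clear if $\ell=1$. Let $\ell>1$, and let $d$ be prime to $\ell$. The moves (16) send $(1/d,0)$ to $((1+j\ell)/d,1/d)$ for any integer $j$. For suitable $j$, this is congruent to $(0,1/d)$ modulo $\mathbb Z^2$. So (18) gives
$$\sum_{d'\in d\mathbb Z_{>0}}(p_2-p_1)(d'a)=0.$$
Downward induction on $d$ now yields $\sum_{j\ge0}(p_2-p_1)(\ell^jda)=0$ for every $d$ prime to $\ell$. Thus (4) has finite support. By the first equation of (3), $\nu(A,1)=0$ unless the long-root coordinate of $A$ is divisible by $\ell$. So $\nu$ is supported on admissible pairs.

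By (3) and (18), formula (17) holds on both axes. Both of its sides are invariant under (16). It remains to see that these moves bring every rational point to an axis. Suppose $\xi\eta\ne0$. If $|\xi|<2|\eta|$, the first move decreases $|\eta|$. Otherwise the second move decreases $|\xi|$, because $\ell\le3$. Denominators stay bounded, so the process stops. ∎

## 8. Proof of Theorems 1 and 2

Define
$$\Pi_1=\prod_{(A,u)}\Bigl(e\bigl(\tfrac{A\cdot k+\omega_1}{u\omega_2}\bigr);e\bigl(\tfrac{\omega_1}{u\omega_2}\bigr)\Bigr)_\infty^{-\nu(A,u)},\qquad\Pi_2=\prod_{(A,u)}\Bigl(e\bigl(\tfrac{A\cdot k+u\omega_2}{\omega_1}\bigr);e\bigl(\tfrac{u\omega_2}{\omega_1}\bigr)\Bigr)_\infty^{-\nu(A,u)}.$$
By admissibility, $\Pi_j$ is a function of $(q_j,t_j)$. Like $\Psi_j$, it is a product of integer powers of elementary polynomials $\chi_m(t^Aq^b)$, involving only finitely many pairs $(m,A)$.

By (17), the pole order of $\Pi_1$ along $\mathcal H(\xi,\eta)$ is $\sigma(\xi,\eta)$ when $\xi>0$. So (15) shows that
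$$E_1=\Psi_1/\Pi_1$$
is a *finite* product of elementary polynomials with *nonnegative* exponents. The same holds for $E_2=\Psi_2/\Pi_2$. We now prove that $E_1=E_2=1$.

Put
$$\mathcal F(k)=E_1(q_1,t_1)\,E_2(q_2,t_2)\prod_{(A,u)}\psi_u(A\cdot k)^{\nu(A,u)}.$$
By (5) and admissibility, the last product has the same multiplier as $\Pi_1$ under $k\mapsto k+\omega_1\mathbf e_o$. It has the same multiplier as $\Pi_2$ under $k\mapsto k+u_o\omega_2\mathbf e_o$. Hence $\mathcal F$ satisfies (10).

Fix $\omega_2$ with argument in $(-\pi/2,0)$, and let $\omega_1=\tau\omega_2$ with $\tau>0$. For irrational $\tau$, the meromorphic function $D/\mathcal F$ has arbitrarily small periods in each variable $k_o$. So
$$D=C(\tau)\,\mathcal F.\tag{19}$$
Near any $\tau_0>0$, evaluating $D/\mathcal F$ at a generic $k$ extends $C$ continuously. Thus (19) holds for rational $\tau$ too.

Let all $k_o=\varepsilon\downarrow0$, and write $|A|=\sum A_o$. Since $U_j(1)$ is finite and nonzero, (2) gives
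$$\sum\nu(A,u)=0,\qquad U_1(1)=\prod(|A|/u)^{\nu(A,u)},\qquad U_2(1)=\prod|A|^{\nu(A,u)}.$$
By (6), the product of the $\psi_u$ therefore tends to $\sqrt{U_1(1)U_2(1)}$. Lemma 6 and (19) give, for every $\tau>0$,
$$C(\tau)\,E_1(q_1,1)\,E_2(q_2,1)=C_N(\omega_1\omega_2)^{nr/2}\ne0.$$

As $\tau$ varies, each $q_j$ covers the unit circle. An elementary factor of $E_j$ would contribute $\chi_m(q_j^b)$ with $b\ge1$, which vanishes somewhere on that circle. Hence $E_1=E_2=1$ and $C(\tau)=C_N(\omega_1\omega_2)^{nr/2}$.

By (9), this proves Theorem 1 when $\omega_1/\omega_2>0$. The identity theorem extends it to the connected domain (1).

Also, (13) now reads $\Phi(q,t)=\Phi(q,0)\Pi_1(q,t)$. As all $t_o\uparrow1$, the weight $\Delta$ tends to $1$ boundedly and almost everywhere on the torus. Since $\operatorname{CT}(X^\lambda\Theta_{\lambda'})=\delta_{\lambda\lambda'}$, we get $\Phi\to1$. So $\Phi=\Pi_1(q,t)/\Pi_1(q,1)$, which is Theorem 2. ∎

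## 9. Proofs of the remaining statements

**Proof of Corollary 3.** Take $N=1$ in case (ii). Then $M_1$ is the root lattice. The set $\Lambda_1$ consists of $0$ and the minuscule weights, one in each class of $P_1/M_1$. Each $\widehat W_\lambda$ has Poincaré series $W(t)$. The same holds on the second side.

The matrix $\operatorname{CT}(X^\lambda\Theta_{\lambda'}\Delta)$ is diagonal, by the grading modulo $M_1$. We have $X^\lambda\Theta_\lambda(x)=\Theta_0(x-\omega_1\lambda)$. For some $w\in W$, the map $x\mapsto wx+\omega_1\lambda$ permutes the positive affine roots, and so preserves $\Delta$. Moving the contour for small $t$ shows that all diagonal entries are equal. So the matrices $B_o$ are scalar, and by (8) so are their counterparts on the second side.

All entries $Z_1(H_\lambda,H_\mu)$ therefore satisfy the same scalar difference equations. For positive irrational $\omega_1/\omega_2$, their ratios are constant in $k$. Thus the matrix equals a scalar function $z(k)$ times its limit in Lemma 6. Theorem 1 gives $z^r$, and $z\to1$ as $k\to0$. Hence
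$$z(k)=\frac1{|W|}\prod_{\alpha>0}\frac{\psi_{u_\alpha}(h_\alpha+k_\alpha)}{\psi_{u_\alpha}(h_\alpha)}.$$
Take the entry $\lambda=\mu=0$, and use $H_0=W(t)$, (6) and (7). The identity follows, and it extends analytically to (1). ∎

**Proof of Corollary 4.** By the Weyl–Kac formula, $\mathfrak m^{\hat\lambda}_\gamma(t)$ is the coefficient of $e^\gamma$ in
$$\operatorname{ch}L(\hat\lambda)\prod_{\beta>0}\Bigl(\frac{1-e^{-\beta}}{1-te^{-\beta}}\Bigr)^{\operatorname{mult}\beta},$$
where the product runs over the positive affine roots.

Put $e^{-\delta}=q$ and $e^{-\alpha}=X^\alpha$, and suppress the level. The product becomes $\Delta\cdot((q;q)_\infty/(qt;q)_\infty)^n$. The character becomes $\sum_{\lambda''}K_{\lambda\lambda''}(q,1)\Theta_{\lambda''}$. Hence
$$\det K(q,t)=\det K(q,1)\Bigl(\frac{(q;q)_\infty}{(qt;q)_\infty}\Bigr)^{nr}\Phi(q,t).$$
By Theorem 2, $\Phi=\prod_{\lambda,j}(qt;q)_\infty/(qt^{d_j(\lambda)};q)_\infty$. The factor independent of $t$ is fixed by the fact that $K(q,0)$ is the identity matrix. ∎

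**Proof of Proposition 5.** Let $\mathcal E$ be the span of the $X^\lambda$ with $\lambda$ in a ball about $0$ containing the exponents of $f$. By the estimate in the proof of [St, Lemma 2.3], $I_k(x)$ is $O(|e^{4\pi\langle\rho_k,v\rangle/\omega_1\omega_2}|)$ for dominant $v=\operatorname{Im}x$ and bounded $\operatorname{Re}x$, away from its poles.

Take the functional (b) of Lemma 7 with $N=0$ and with $g$ in place of $H_\mu$. By this estimate, it is defined on $\mathcal E$, and its cycle can be shifted when $\operatorname{Re}k$ is large.

The Demazure–Lusztig operators
$$\mathsf T_i=\tau_i+\frac{1-\tau_iY_i}{1-Y_i}(s_i-1),\qquad0\le i\le n,$$
preserve $\mathcal E$. By (12), $L\circ\mathsf T_i=\tau_iL$.

For generic parameters, $\mathcal E$ has a basis of nonsymmetric Macdonald polynomials [M2, Chapter 5]. They are joint eigenfunctions of the Cherednik operators attached to $M_1$, which are words in the $\mathsf T_i^{\pm1}$. Their joint eigenvalues are distinct. So $L$ kills every basis element except $1$.

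The same holds for $f\mapsto\operatorname{CT}(f\Delta)$. Thus $L(f)=\langle f\rangle_1L(1)$, and symmetrization gives $Z_0(f,g)=\langle f\rangle_1Z_0(1,g)$. Apply (8) to treat $g$, and continue analytically in $k$. ∎

## References

[AAS] P. Agarwal, A. Amariti, M. Siani, *Refined checks and exact dualities in three dimensions*, arXiv:1205.6798.

[AI] K. Aomoto, M. Ito, *A determinant formula for a holonomic $q$-difference system associated with Jackson integrals of type $BC_n$*, Adv. Math. 221 (2009).

[BL] S. Benvenuti, G. Lo Monaco, *A toolkit for ortho-symplectic dualities*, arXiv:2112.12154.

[C1] I. Cherednik, *Double affine Hecke algebras and Macdonald's conjectures*, Ann. of Math. 141 (1995).

[C2] I. Cherednik, *Difference Macdonald–Mehta conjecture*, arXiv:q-alg/9702022.

[CM] I. Cherednik, X. Ma, *A new take on spherical, Whittaker and Bessel functions*, arXiv:0904.4324.

[DS] J. F. van Diejen, V. P. Spiridonov, *Unit circle elliptic beta integrals*, Ramanujan J. 10 (2005).

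[E] P. Etingof, *A uniform proof of the Macdonald–Mehta–Opdam identity for finite Coxeter groups*, arXiv:0903.5084.

[IN] M. Ito, M. Noumi, *A generalization of the Sears–Slater transformation and elliptic Lagrange interpolation of type $BC_n$*, arXiv:1506.07267; *A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$*, arXiv:1902.10533.

[JY] D. Jafferis, X. Yin, *A duality appetizer*, arXiv:1103.5700.

[KKP] A. Kapustin, H. Kim, J. Park, *Dualities for 3d theories with tensor matter*, JHEP 12 (2011).

[KP] V. Kac, D. Peterson, *Infinite-dimensional Lie algebras, theta functions and modular forms*, Adv. Math. 53 (1984).

[M1] I. G. Macdonald, *The Poincaré series of a Coxeter group*, Math. Ann. 199 (1972).

[M2] I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge University Press, 2003.

[O] E. Opdam, *Some applications of hypergeometric shift operators*, Invent. Math. 98 (1989).

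[Ra] E. Rains, *Limits of elliptic hypergeometric integrals*, Ramanujan J. 18 (2009).

[Ru] S. Ruijsenaars, *First order analytic difference equations and integrable quantum systems*, J. Math. Phys. 38 (1997).

[St] J. V. Stokman, *Generalized Cherednik–Macdonald identities*, arXiv:0708.0934.

[TV] V. Tarasov, A. Varchenko, *Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups*, arXiv:q-alg/9703044.

[vdB] F. van de Bult, *Hyperbolic hypergeometric functions*, thesis, University of Amsterdam, 2007.

[V1] S. Viswanath, *Kostka–Foulkes polynomials for symmetrizable Kac–Moody algebras*, arXiv:math/0610246.

[V2] S. Viswanath, *Affine Hall–Littlewood functions for $A_1^{(1)}$ and some constant term identities of Cherednik–Macdonald–Mehta type*, arXiv:0905.4533.
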